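# Macdonald Polynomials and a Specht Filtration of the Polynomial Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a set partition of $\{1,\dots,n\}$ we attach the subalgebra of $\mathbb C[x_1,\dots,x_n;y_1,\dots,y_n]$ generated by the $y_i$ and by the sums $\sum_{i\in B}x_iy_i^j$ over its blocks $B$. These algebras, ordered by dominance of block sizes, filter the polynomial ring and its skew group ring. We prove that the layers of the latter have as their Frobenius characteristics the individual terms of Macdonald's Cauchy identity, with both parameters free and with the arm-leg denominators included. Each layer is obtained, like a Specht module, by pairing rows with columns, and is built out of copies of one Garsia–Haiman module. A refinement of the filtration gives a module for every single term of Macdonald's Pieri rules, in all orders.

## Introduction

For a cell $s$ of a partition $\mu$, let $a(s)$ and $l(s)$ be its arm and leg, and set
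$$
h_\mu=\prod_{s\in\mu}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),\qquad h'_\mu=\prod_{s\in\mu}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr).
$$
We follow [15] for $P_\mu$, $Q_\mu$, $K_{\lambda\mu}(q,t)$ and $n(\mu)$, and we use square brackets for plethystic substitution. Put
$$
H_\mu[X]=\sum_\lambda K_{\lambda\mu}(q,t)\,S_\lambda[X]=h_\mu\,P_\mu\Bigl[\frac X{1-t}\Bigr]=t^{n(\mu)}\,\tilde H_\mu[X;q,1/t].\tag{I.1}
$$
Macdonald's Cauchy identity then reads
$$
h_n\Bigl[\frac{XY}{(1-q)(1-t)}\Bigr]=\sum_{\mu\vdash n}\frac{H_\mu[X]\,H_\mu[Y]}{h_\mu h'_\mu},\tag{I.2}
$$
where $h_n$ on the left is the complete symmetric function. His Pieri rule, in its two equivalent forms, is
$$
Q_\nu\,Q_{(k)}=\sum_\mu\psi_{\mu/\nu}\,Q_\mu,\qquad P_\mu[X+u]=\sum_\nu\psi_{\mu/\nu}\,u^{|\mu/\nu|}\,P_\nu[X].\tag{I.3}
$$
Here $\psi_{\mu/\nu}$ is an explicit ratio of arm-leg products when $\mu/\nu$ is a horizontal strip, and is zero otherwise ([15], VI.6 and VI.7).

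Garsia and Haiman [7] conjectured, and Haiman [10] proved, that $\tilde H_\mu$ is the characteristic of the module of derivatives of the lattice determinant $\Delta_\mu$. Another proof that this module has dimension $n!$ is given in [8].

Bergeron, Bergeron, Garsia, Haiman and Tesler [1] asked what the rational coefficients in formulas such as I.3 mean in terms of these modules. They proposed an answer for $k=1$, and closed their paper with the problem of the higher order rules. Their proposal rests on the "Science Fiction" heuristics, whose intersection formulas have recently been proved by Guo, Kang, Su and Xiong [9]. In that work, as in Haiman's fixed point formulas [11], a module is attached to a *sum* of terms in which the arm-leg denominators cancel.

We shall show that in the normalization I.1 *each term* of I.2 and I.3 is the characteristic of a module. Moreover, the definition of these modules is entirely elementary.

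Let $\mathbf A=\mathbf A_n$ be the skew group ring of $S_n$ over $\mathbb C[x;y]=\mathbb C[x_1,\dots,x_n;y_1,\dots,y_n]$. Its elements are the sums $a=\sum_w a_w(x;y)\,w$, and $w\,f=w(f)\,w$, where $w(f)$ is the diagonal action. The group $S_n\times S_n$ acts by $a\mapsto\sigma a\tau^{-1}$. In the bigraded Frobenius characteristic $\mathcal F\mathrm{ch}$, the alphabets $X$ and $Y$ record the left and right actions, $t$ records the degree in $x$, and $q$ the degree in $y$. Thus $\mathcal F\mathrm{ch}\,\mathbf A$ is the left side of I.2.

Let $\pi$ be a set partition of $\{1,\dots,n\}$. Its *type* is the partition formed by its block sizes. Let $S_\pi$ be its Young subgroup and put
$$
e^+_\pi=\sum_{w\in S_\pi}w,\qquad e^-_\pi=\sum_{w\in S_\pi}\operatorname{sign}(w)\,w.
$$
We define the *row algebra* and the *column algebra* of $\pi$ by
$$
\mathcal R_\pi=\mathbb C[y]\Bigl[\ \sum_{i\in B}x_iy_i^j\ :\ B\in\pi,\ j\ge0\Bigr],\qquad
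\mathcal C_\pi=\mathbb C[x]\Bigl[\ \sum_{i\in B}y_ix_i^j\ :\ B\in\pi,\ j\ge0\Bigr].\tag{I.4}
$$
For $\mu\vdash n$, the *row space* and the *column space* of $\mu$ are the $S_n\times S_n$-submodules
$$
\mathbf R_\mu=\sum_{\operatorname{type}\pi=\mu}\mathcal R_\pi\,e^+_\pi\,\mathcal R_\pi\,\mathbb C[S_n],\qquad
\mathbf C_\mu=\sum_{\operatorname{type}\pi=\mu'}\mathcal C_\pi\,e^-_\pi\,\mathcal C_\pi\,\mathbb C[S_n]\tag{I.5}
$$
of $\mathbf A$. A set $\Omega$ of partitions of $n$ is an *upper set* if it is closed under going up in dominance order. We write $\mathbf R_\Omega=\sum_{\mu\in\Omega}\mathbf R_\mu$ and define the *layer*
$$
\mathbf G_\mu=\mathbf R_{\ge\mu}\big/\mathbf R_{>\mu}.
$$
Our main result is the following.

**Theorem I.1**

*For every upper set $\Omega$,*
$$
\mathcal F\mathrm{ch}\ \mathbf R_\Omega=\sum_{\mu\in\Omega}\frac{H_\mu[X]\,H_\mu[Y]}{h_\mu h'_\mu}.\tag{I.6}
$$
*In particular $\mathbf R_\Omega\cap\mathbf R_{\Omega'}=\mathbf R_{\Omega\cap\Omega'}$ for any two upper sets, and*
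$$
\mathcal F\mathrm{ch}\ \mathbf G_\mu=P_\mu\Bigl[\frac X{1-t}\Bigr]\,Q_\mu\Bigl[\frac Y{1-t}\Bigr].
$$

For the polynomial ring itself this gives:

**Corollary I.1**

*For every upper set $\Omega$,*
$$
\mathcal F\mathrm{ch}\sum_{\operatorname{type}\pi\in\Omega}\mathcal R_\pi=\sum_{\mu\in\Omega}\frac{t^{n(\mu)}}{h_\mu h'_\mu}\sum_{\lambda\vdash n}K_{\lambda\mu}(q,t)\,S_\lambda[X].\tag{I.7}
$$

For example, take $n=2$, put $\xi=x_1-x_2$ and $\eta=y_1-y_2$, and disregard the free variables $x_1+x_2$ and $y_1+y_2$. The first layer is $\mathbb C[\eta,\xi\eta]$. The second has as a basis the monomials of $\xi\,\mathbb C[\xi,\xi\eta]$. Their characteristics are
$$
\frac{S_2+qS_{11}}{(1-q^2)(1-qt)}\qquad\text{and}\qquad\frac{t\,(S_{11}+tS_2)}{(1-t^2)(1-qt)},
$$
as I.7 requires.

Give $\mathbf A$ the scalar product $\langle a,b\rangle=\sum_w a_w(\partial_x;\partial_y)\,b_w\big|_{x=y=0}$. The column spaces turn out to be a complete set of equations for the row spaces.

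**Theorem I.2**

*For every upper set $\Omega$ we have $\mathbf R_\Omega^{\perp}=\sum_{\mu\notin\Omega}\mathbf C_\mu$. Consequently*
$$
\mathbf G_\mu\ \cong\ \mathbf R_\mu\big/\bigl(\mathbf R_\mu\cap\mathbf C_\mu^\perp\bigr).\tag{I.8}
$$

The right side of I.8 involves only the rows and columns of $\mu$. In bidegree $(0,0)$ it is the classical construction of the Specht module, in two-sided form.

To relate the layers to lattice determinants, take new variables $z_1,\dots,z_n$. We use the Garsia–Haiman module in its ring form:
$$
\mathbf M_\mu=\mathbb C[z;y]\big/\{f:\ f(\partial_z;\partial_y)\,\Delta_\mu=0\},\qquad\Delta_\mu=\det\bigl\|z_r^{\,i}y_r^{\,j}\bigr\|_{1\le r\le n,\ (i,j)\in\mu}.
$$
Here $(i,j)\in\mu$ means $0\le j<\mu_{i+1}$. Let $\mathbb C[z;y]$ act on the coefficients of the elements of $\mathbf A$, with $y_i$ acting by multiplication and $z_i$ by $\partial_{x_i}$.

**Theorem I.3**

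*This action preserves every $\mathbf R_\Omega$. Furthermore:*

(a) *$\mathbf G_\mu$ has a decreasing filtration whose factors have increasing filtrations in which every factor is a shifted copy of $\mathbf M_\mu\otimes\mathbf M_\mu$. The filtrations are finite in each bidegree. They are stable under $S_n\times S_n$ and under $\mathbb C[z;y]$, which acts on the first tensor factor.*

(b) *Every nonzero component of $\mathbf G_\mu$ of fixed degree in $x$ is a Cohen–Macaulay $\mathbb C[y]$-module of dimension $\mu_1$.*

We come now to the Pieri rules. Write $n=m+k$. Let $S_k$ permute the last $k$ indices, let $e^+$ be its symmetrizer, and let $x',y',z'$ denote the last $k$ variables of each kind. Consider the $S_m\times S_n$-module
$$
\mathbf V=\{a\in\mathbf A_n:\ \sigma a=a\ \text{ for }\sigma\in S_k,\ \ \partial_{x_i}a=0\ \text{ for } i>m\}=\mathbf A_m\,e^+\,\mathbb C[y']\,\mathbb C[S_n].
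$$
It inherits one filtration from $\mathbf A_m$ and another from $\mathbf A_n$. For upper sets $\Theta$ of partitions of $m$ and $\Omega$ of partitions of $n$, put
$$
\mathbf V_{\Theta,\Omega}=\bigl(\mathbf R_\Theta\,e^+\,\mathbb C[y']\,\mathbb C[S_n]\bigr)\cap\mathbf R_\Omega,\qquad
\mathbf G_{\mu/\nu}=\mathbf V_{\ge\nu,\ge\mu}\big/\bigl(\mathbf V_{>\nu,\ge\mu}+\mathbf V_{\ge\nu,>\mu}\bigr).
$$

**Theorem I.4**

*For all $\nu\vdash m$ and $\mu\vdash n$,*
$$
\mathcal F\mathrm{ch}\ \mathbf G_{\mu/\nu}=\psi_{\mu/\nu}(q,t)\ P_\nu\Bigl[\frac X{1-t}\Bigr]\,Q_\mu\Bigl[\frac Y{1-t}\Bigr].\tag{I.9}
$$
*In particular $\mathbf G_{\mu/\nu}$ is nonzero exactly when $\mu/\nu$ is a horizontal strip.*

The two formulas in I.3 correspond to grouping these modules by $\nu$ and by $\mu$. The rule for vertical strips is obtained from the automorphism of $\mathbf A$ that exchanges $x$ with $y$ and sends $w$ to $\operatorname{sign}(w)\,w$.

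The closest earlier results have fewer parameters. In bidegree $(0,0)$ our filtration is Murphy's filtration of the group algebra [17]. In degree zero in $y$, the right invariant part of Theorem I.2 is the description of Specht ideals as vanishing ideals [16]. One-parameter categorifications of the Cauchy identity are given by Kato [13] and by Feigin, Khoroshkin and Makedonskyi [6]. We know of no earlier appearance of the filtration I.5.

Our proofs use Haiman's theorems on the Hilbert scheme, so they do not give a new proof of Macdonald positivity. The method is Kempf's [14]: we replace a fixed point formula by local cohomology along cells. The cells that occur here all have the same dimension, so that his complex reduces to a filtration.

There are three sections. Section 1 constructs this filtration geometrically. Section 2 identifies it with I.5 and proves Theorems I.1–I.3. Section 3 proves Theorem I.4.

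## 1. Local cohomology along the cells.

Let $\mathrm{Hilb}_n$ be the Hilbert scheme of ideals of colength $n$ in $\mathbb C[z,y]$. It is smooth of dimension $2n$. A two-dimensional torus $T$ acts on it. **We give $y$ the weight $q$ and $z$ the weight $1/t$.** The fixed points are the monomial ideals $I_\mu$. By [5], the cotangent weights at $I_\mu$ are
$$
q^{-a(s)}t^{-l(s)-1}\qquad\text{and}\qquad q^{a(s)+1}t^{l(s)}\qquad(s\in\mu).\tag{1.1}
$$
The ideals of colength $r\geq 1$ supported at a given point form a variety of dimension $r-1$ [3].

The Procesi bundle $\mathcal P=\mathcal P_n$ is the direct image on $\mathrm{Hilb}_n$ of the structure sheaf of the reduced fibre product of $\mathrm{Hilb}_n$ and $(\mathbb C^2)^n$ over $(\mathbb C^2)^n/S_n$. We use the following results of Haiman [10], [11]. The third is the form taken here by the McKay equivalence of [4].

**(H1)** $\mathcal P$ is a vector bundle. Each fibre $\mathcal P(I)$ is a quotient ring of $\mathbb C[z;y]$ affording the regular representation. We have $\mathcal P(I_\mu)=\mathbf M_\mu$, whose characteristic in our weights is $t^{-n(\mu)}H_\mu$.

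**(H2)** Multiplication followed by projection on the sign component is a nondegenerate pairing on $\mathcal P(I)$. Also, $f\in I$ if and only if $f(z_1,y_1)=0$ in $\mathcal P(I)$.

**(H3)** The bundle $\mathcal E=\mathcal E_n=\mathcal End(\mathcal P)$ has no higher cohomology. Its ring of global sections is the skew group ring $\mathbf B_n=\mathbb C[z;y]\rtimes S_n$.

Taking the union of subschemes with disjoint supports is an étale map, and étale base change preserves reducedness. Hence the definition of $\mathcal P$ also gives:

**(H4)** Under such a union map, $\mathcal P$ pulls back to the bundle induced, from the corresponding Young subgroup, by the product of the Procesi bundles of the parts.

Let $Z\subset\mathrm{Hilb}_n$ be the set of $I$ for which $y$ is nilpotent on $\mathbb C[z,y]/I$. Let $L_\mu\subset Z$ be the set where $y$ has Jordan type $\mu$. Similarly, let $L^+_\mu$ be the set where $z$ is nilpotent of Jordan type $\mu'$.

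**Proposition 1.1**

*Each of $L_\mu$ and $L_\mu^+$ is the set of points attracted to $I_\mu$ by a one-parameter subgroup of $T$. Both are affine spaces of dimension $n$. The coordinates of $L_\mu$ have the weights in the first family of 1.1, and those of $L_\mu^+$ have the weights in the second.*

**Proof**

Give $z$ degree $1$ and $y$ degree $-n$, and use the one-parameter subgroup that degenerates an ideal to its forms of highest degree. A point of the plane with $y\neq0$ is sent to infinity, so only the ideals in $Z$ have a limit.

Let $I\in L_\mu$ and $M=\mathbb C[z,y]/I$. The space $y^jM/y^{j+1}M$ is a cyclic $\mathbb C[z]$-module of dimension $\mu'_{j+1}$. The space $y^{j+1}M$ is spanned by the $z^iy^{j'}$ with $i<n$ and $j'>j$. So in $M$ every monomial outside $\mu$ is a combination of monomials of lower degree. The limit of $I$ therefore contains $I_\mu$, and equals it by colength.

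Thus $L_\mu$ is the attracting set of $I_\mu$. The weights of positive degree in 1.1 form the first family, and the assertion follows from [2]. For $L_\mu^+$ exchange $z$ and $y$. **Q.E.D.**

Both cells are closed in the $T$-stable affine open set $U_\mu$ on which the monomials of $\mu$ form a basis of the quotient. Choose $T$-eigenfunctions $u_s,v_s$ ($s\in\mu$) on $U_\mu$ that form local coordinates at $I_\mu$ and have respectively the two weights in 1.1. By the signs of their weights, the $v_s$ vanish on $L_\mu$ and the $u_s$ vanish on $L^+_\mu$. Moreover $L_\mu=\operatorname{Spec}\mathbb C[u]$ and $L^+_\mu=\operatorname{Spec}\mathbb C[v]$.

Every $T$-stable open set containing $I_\mu$ contains both cells. Hence the map $(u,v)$ is étale along them, and the completions of $\mathcal O(U_\mu)$ along them are $\mathbb C[u][[v]]$ and $\mathbb C[v][[u]]$. It follows (see [12]) that the local cohomology of $\mathcal O$ along either cell lies in degree $n$ alone, where it is
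$$
\mathbf N=\mathbb C[u]\otimes\Bigl(\prod_s v_s^{-1}\Bigr)\mathbb C[v^{-1}],\qquad
\mathbf N^+=\mathbb C[v]\otimes\Bigl(\prod_s u_s^{-1}\Bigr)\mathbb C[u^{-1}].\tag{1.2}
$$
The weight spaces of these modules are finite dimensional. Write $^\vee$ for the graded dual. A function on $U_\mu$ acts on both modules through its Taylor series at $I_\mu$. So the residue pairing gives, up to a shift of weights,
$$
\mathbf N^\vee\cong\mathbf N^+\quad\text{as }\mathcal O(U_\mu)\text{-modules}.\tag{1.3}
$$
From 1.1 and 1.2 we read off
$$
\operatorname{ch}\mathbf N^\vee=\frac{q^{\,n+n(\mu')}\,t^{\,n(\mu)}}{h_\mu h'_\mu}.\tag{1.4}
$$

Lift $\mathbf M_\mu$ to $\Gamma(U_\mu,\mathcal P)$ equivariantly for $T\times S_n$. This trivializes $\mathcal P$ on a $T$-stable open set containing $I_\mu$. Hence the local cohomology of $\mathcal E$ along $L_\mu$ also lies in degree $n$, and
$$
\mathbf E_\mu:=H^n_{L_\mu}(\mathcal E)\ \cong\ \mathbf M_\mu\otimes\mathbf M_\mu^*\otimes\mathbf N.\tag{1.5}
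$$
This isomorphism respects $T$, $S_n\times S_n$ and the functions on $U_\mu$.

For an upper set $\Omega$ let $Z_\Omega=\bigcup_{\mu\in\Omega}L_\mu$. It is open in $Z$ by semicontinuity of the Jordan type. Put $\mathbf E_\Omega=H^n_{Z_\Omega}(\mathcal E)$ and $\mathbf E=H^n_Z(\mathcal E)$.

**Proposition 1.2**

*We have $H^i_{Z_\Omega}(\mathcal E)=0$ for $i\ne n$. If $\mu$ is minimal in $\Omega$, there is an exact sequence*
$$
0\to\mathbf E_\mu\to\mathbf E_\Omega\to\mathbf E_{\Omega-\mu}\to0.\tag{1.6}
$$
*In particular the restriction $\mathbf E\to\mathbf E_\Omega$ is onto.*

**Proof**

The cell $L_\mu$ is closed in $Z_\Omega$, with complement $Z_{\Omega-\mu}$. Apply the long exact sequence of local cohomology and induction on $|\Omega|$. **Q.E.D.**

The set $Z$ is cut out by the symmetric polynomials in $y$ without constant term. These are central in $\mathbf B_n$, and in $\mathbb C[y]$ they generate an ideal with radical $(y_1,\dots,y_n)$. So (H3) gives
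$$
\mathbf E=\bigoplus_{w\in S_n}\Bigl(\mathbb C[z]\otimes(y_1\cdots y_n)^{-1}\mathbb C[y^{-1}]\Bigr)\,w.
$$
Note that a permutation acts on a top local cohomology class by permuting the variables and multiplying by its sign.

Let $\operatorname{Res}$ take the coefficient of $(y_1\cdots y_n)^{-1}$. We pair $a\in\mathbf A$ with $c=\sum_wc_w(z;y)\,w\in\mathbf E$ by
$$
[a,c]=\sum_w\operatorname{Res}\ c_w(\partial_x;y)\,a_w(x;y)\Big|_{x=0}.\tag{1.7}
$$
This pairing is perfect between weight spaces whose weights have product $q^{-n}$. It satisfies
$$
[\sigma a\tau,\ \sigma c\tau]=\operatorname{sign}(\sigma)\,[a,c],\qquad[y_ia,c]=[a,y_ic],\qquad[\partial_{x_i}a,c]=[a,z_ic].\tag{1.8}
$$
Thus $\mathbf A$ is $\mathbf E^\vee$ with its left action twisted by the sign and its weights multiplied by $q^{-n}$. From now on we regard each $\mathbf E_\Omega^\vee$ as a subspace of $\mathbf A$ in this way.

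## 2. The row and column spaces.

The link between Section 1 and our elementary definitions is the following.

**Proposition 2.1**

*For every upper set $\Omega$ we have $\mathbf E^\vee_\Omega=\mathbf R_\Omega$.*

**Proof**

Fix a set partition $\pi$ of type $\mu$. Let $W$ be the affine space of families $(f_B,g_B)_{B\in\pi}$ of polynomials in one variable, where $f_B$ is monic of degree $|B|$ and
$$
g_B(y)=\sum_{j<|B|}g_{B,j}\,y^j.
$$
The ideals $I_B=(f_B(y),\,z-g_B(y))$ form an open subset of $\mathrm{Hilb}_{|B|}$. Let $W^\circ\subset W$ be the open set where their supports are disjoint, and let $\phi_\pi:W^\circ\to\mathrm{Hilb}_n$ be the étale map that sends them to $\bigcap_BI_B$.

Let $W_0\subset W$ be the subspace on which every $f_B=y^{|B|}$. The inverse image of $Z$ is $W_0\cap W^\circ$, the dense open subset of $W_0$ where the numbers $g_B(0)$ are distinct. On it $y$ has Jordan type $\mu$. So this set maps to $L_\mu$, by a map that is étale and therefore dominant.

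*Step 1. A class $c\in\mathbf E$ vanishes in $\mathbf E_\Omega$ if and only if $\phi_\pi^*c=0$ for all $\pi$ with type in $\Omega$.*

If $\pi$ has type in $\Omega$, then $\phi_\pi^*$ factors through $\mathbf E_\Omega$. This gives one implication.

For the other, let $\mu$ be minimal in $\Omega$. By induction $c$ vanishes in $\mathbf E_{\Omega-\mu}$, so by 1.6 its image in $\mathbf E_\Omega$ lies in $\mathbf E_\mu$. Filter $\mathbf E_\mu$ by the annihilators of the powers of the ideal of $L_\mu$. This filtration is exhaustive, it commutes with étale pullback, and its factors are the sections of vector bundles on the irreducible variety $L_\mu$. A dominant pullback is injective on such sections. Hence $\phi_\pi^*$ is injective on $\mathbf E_\mu$ when $\pi$ has type $\mu$, which proves the step.

*Step 2. We have $\phi_\pi^*c=0$ if and only if $c$ annihilates $\mathbb C[S_n]\,\mathcal R_\pi e_\pi^+\mathcal R_\pi\,\mathbb C[S_n]$ under 1.7.*

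Let $\mathcal S$ be the polynomial ring in $y_1,\dots,y_n$ and the $g_{B,j}$. Setting $f_B=\prod_{i\in B}(y-y_i)$ identifies $\mathcal O(W)$ with $\mathcal S^{S_\pi}$, over which $\mathcal S$ is finite and free. Let $z_i$ act on $\mathcal S$ as $g_B(y_i)$, for $i\in B$.

The variety $\operatorname{Spec}\mathcal S$ is the reduced subscheme of $W\times(\mathbb C^2)^n$ obtained by ordering the points of each $I_B$. So by (H4), $\phi_\pi^*\mathcal P$ is the restriction to $W^\circ$ of
$$
\operatorname{Ind}\mathcal S=\bigoplus_{\tau\in S_n/S_\pi}\tau\,\mathcal S.
$$
Consequently $\phi_\pi^*c$ is the restriction of the element "multiplication by $c$" of
$$
H^n_{W_0}\bigl(\operatorname{End}_{\mathcal O(W)}\operatorname{Ind}\mathcal S\bigr)=\operatorname{Hom}_{\mathcal O(W)}\bigl(\operatorname{Ind}\mathcal S,\ \operatorname{Ind}H^n_{(y)}(\mathcal S)\bigr).
$$
Restriction to $W^\circ$ is injective on this module, by the argument of Step 1.

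The $\mathcal O(W)$-module $\operatorname{Ind}\mathcal S$ is generated by the elements $\tau h$ with $\tau\in S_n$ and $h\in\mathbb C[y]$. We take the component of $c\,\tau h$ in the coset of $\sigma$. We find that $\phi_\pi^*c=0$ if and only if, for all $\sigma,\tau$ and $h$,
$$
\sum_{w\in S_\pi}(\sigma^{-1}c\,\tau)_w\bigl(g(y);y\bigr)\ w(h)=0.\tag{2.1}
$$
Here $g(y)$ stands for the substitution $z_i=g_B(y_i)$.

Put $p_{B,j}=\sum_{i\in B}x_iy_i^j$. For any polynomial $F$ in $z$, Taylor's formula gives
$$
F\bigl(g(y)\bigr)=F(\partial_x)\,\exp\Bigl(\sum_{B,j}g_{B,j}\,p_{B,j}\Bigr)\Big|_{x=0}.
$$
Use this in 2.1 and extract the coefficient of a monomial in the $g_{B,j}$. Then multiply by an arbitrary $f\in\mathbb C[y]$ and apply $\operatorname{Res}$. This turns 2.1 into the equivalent conditions
$$
\bigl[\,f\,p\ e_\pi^+\,h,\ \sigma^{-1}c\,\tau\,\bigr]=0,
$$
where $p$ runs over the monomials in the $p_{B,j}$ with $j<|B|$.

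The remaining $p_{B,j}$ are $\mathbb C[y]$-combinations of these, and all the $p_{B,j}$ commute with $e^+_\pi$. So the elements $f\,p\,e_\pi^+h$ span $\mathcal R_\pi e_\pi^+\mathcal R_\pi$. Together with 1.8 this proves Step 2.

The two steps show that the kernel of $\mathbf E\to\mathbf E_\Omega$ is the annihilator of $\mathbf R_\Omega$. Since weight spaces are finite dimensional, the proposition follows. **Q.E.D.**

**Proof of Theorem I.1**

By 1.6 and Proposition 2.1, if $\mu$ is minimal in $\Omega$ then $\mathbf R_\Omega/\mathbf R_{\Omega-\mu}$ is $\mathbf E_\mu^\vee$, twisted as described after 1.8.

By (H2), the module $\mathbf M_\mu^*\otimes\operatorname{sign}$ is $\mathbf M_\mu$ with its weights divided by $q^{n(\mu')}t^{-n(\mu)}$, the weight of $\Delta_\mu$. Its characteristic is thus $q^{-n(\mu')}H_\mu$. From 1.4 and 1.5 we get
$$
\mathcal F\mathrm{ch}\ \mathbf R_\Omega/\mathbf R_{\Omega-\mu}
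=q^{-n}\cdot q^{-n(\mu')}H_\mu[X]\cdot t^{-n(\mu)}H_\mu[Y]\cdot\frac{q^{\,n+n(\mu')}t^{\,n(\mu)}}{h_\mu h'_\mu}
=\frac{H_\mu[X]H_\mu[Y]}{h_\mu h'_\mu}.
$$
Induction gives I.6. Since $\mathbf R_\Omega+\mathbf R_{\Omega'}=\mathbf R_{\Omega\cup\Omega'}$, formula I.6 shows that $\mathbf R_\Omega\cap\mathbf R_{\Omega'}$ has the same characteristic as its subspace $\mathbf R_{\Omega\cap\Omega'}$. The formula for $\mathbf G_\mu$ follows from I.1 and $h_\mu P_\mu=h'_\mu Q_\mu$. **Q.E.D.**

**Proof of Corollary I.1**

The map $\sum_wa_ww\mapsto\sum_wa_w$ is the projection of $\mathbf A$ on its coinvariants for the right action. It takes $\mathcal R_\pi e^+_\pi\mathcal R_\pi\mathbb C[S_n]$ onto $\mathcal R_\pi$. So we take the coefficient of $S_{(n)}[Y]$ in I.6 and use $K_{(n),\mu}=t^{n(\mu)}$. **Q.E.D.**

**Lemma 2.1**

*We have $\mathbf R_\lambda\perp\mathbf C_\mu$ unless $\lambda\le\mu$.*

**Proof**

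Suppose $\lambda\not\le\mu$, and let $\pi$ and $\rho$ have types $\lambda$ and $\mu'$. By the dominance lemma, some two indices $i\ne j$ lie in one block of $\pi$ and in one block of $\rho$. Let $s$ be their transposition. It suffices to prove that
$$
a\,(1+s)\,h\,\tau\ \perp\ b\,(1-s)\,g\,\tau'\qquad(a\in\mathcal R_\pi,\ h\in\mathbb C[y],\ b\in\mathcal C_\rho,\ g\in\mathbb C[x]).
$$
This is clear unless $\tau'$ is $\tau$ or $s\tau$. Since $(1-s)\,g\,s=-(1-s)\,s(g)$, we may assume $\tau'=\tau$. The scalar product is then
$$
\langle ah,\,bg\rangle-\langle a\,s(h),\,b\,s(g)\rangle.\tag{2.2}
$$

Replace $x_i,x_j,y_i,y_j$ by the variables $x_i+x_j$, $y_i+y_j$, $\xi=x_i-x_j$ and $\eta=y_i-y_j$. Grade polynomials by $\delta=\deg_\eta-\deg_\xi$. Components with different $\delta$ are orthogonal. The identity
$$
2\,(x_iy_i^r+x_jy_j^r)=(x_i+x_j)(y_i^r+y_j^r)+\xi\,(y_i^r-y_j^r)
$$
shows that every component of an element of $\mathcal R_\pi$ has $\delta\ge0$. Likewise every component of an element of $\mathcal C_\rho$ has $\delta\le0$.

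So only the components with $\delta=0$ contribute to 2.2. These are the same for $ah$ and $a\,s(h)$, because $\eta$ divides $h-s(h)$. They are the same for $bg$ and $b\,s(g)$, because $\xi$ divides $g-s(g)$. Hence 2.2 vanishes. **Q.E.D.**

**Proof of Theorem I.2**

Lemma 2.1 gives $\sum_{\mu\notin\Omega}\mathbf C_\mu\subseteq\mathbf R_\Omega^\perp$.

The automorphism of $\mathbf A$ that exchanges $x$ and $y$ and twists permutations by their signs takes $\mathbf R_{\mu'}$ to $\mathbf C_\mu$. The partitions $\mu'$ with $\mu\notin\Omega$ form an upper set, so Theorem I.1 applies to them. Using $K_{\lambda'\mu'}(t,q)=K_{\lambda\mu}(q,t)$ ([15], VI.8) we obtain
$$
\mathcal F\mathrm{ch}\sum_{\mu\notin\Omega}\mathbf C_\mu=\sum_{\mu\notin\Omega}\frac{H_\mu[X]H_\mu[Y]}{h_\mu h'_\mu}=\mathcal F\mathrm{ch}\,\mathbf A-\mathcal F\mathrm{ch}\,\mathbf R_\Omega.
$$
The inclusion is therefore an equality. Applying this to the upper sets $\ge\mu$ and $>\mu$ gives $\mathbf R_{>\mu}=\mathbf R_{\ge\mu}\cap\mathbf C_\mu^\perp$, and I.8 follows. **Q.E.D.**

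**Proof of Theorem I.3**

The maps in 1.6 are $\mathbf B_n$-linear, so 1.8 shows that $\mathbf R_\Omega$ is stable under $\mathbb C[z;y]$.

For (a), filter $\mathbf E_\mu$ by the annihilators of the powers of the ideal of $L_\mu$. Then filter each factor by the powers of the maximal ideal of $I_\mu$. The resulting factors are direct sums of shifted copies of the fibre $\mathbf M_\mu\otimes\mathbf M_\mu^*$ of $\mathcal E$. Now dualize and use (H2).

For (b), formulas 1.2 and 1.5 show that $\mathbf G_\mu$ is free over $\mathbb C[v]$. Exactly $\mu_1$ cells have $l(s)=0$. The corresponding $v_s$ preserve the degree in $x$, and they generate a polynomial ring $\Lambda$. A component of fixed degree in $x$ is free over $\Lambda$. Its rank is finite, because every other factor of $h_\mu h'_\mu$ involves $t$.

This component is also finitely generated over $\mathbb C[y]$, being a subquotient of a component of $\mathbf A$. The two actions commute. Hence its depth and dimension over $\mathbb C[y]$, over $\mathbb C[y]\otimes\Lambda$ and over $\Lambda$ agree, and all equal $\mu_1$. **Q.E.D.**

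## 3. The Pieri modules.

We now work on $\mathrm{Hilb}_m\times\mathrm{Hilb}_n$, whose points we write as $(J,I)$. Its dimension is $2d$, where $d=m+n=2m+k$. On the bundle $\mathcal P_m^*\boxtimes\mathcal P_n$ consider the $d$ commuting operators
$$
z_i\otimes1-1\otimes z_i,\quad y_i\otimes1-1\otimes y_i\quad(i\le m),\qquad\quad1\otimes z_i\quad(i>m).
$$
Let $\mathcal K_\bullet$ be the part of their Koszul complex that is invariant under $S_m$ and alternating under $S_k$. Writing $^{\rm alt}$ for the $S_k$-alternating part, we have
$$
\mathcal K_\bullet=\mathcal P_m^*\otimes^L_{\mathbf B_m}\operatorname{Kos}(z';\mathcal P_n)^{\rm alt}.\tag{3.1}
$$
The first part of the next proof compares the length of a complex with the codimension of its support, a device borrowed from [4].

**Proposition 3.1**

*The complex $\mathcal K_\bullet$ resolves a Cohen–Macaulay sheaf $\mathcal K$ of pure dimension $d$. Every point of its support satisfies*
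$$
zJ\subseteq I\subseteq J.\tag{3.2}
$$

**Proof**

The complex is exact at $(J,I)$ unless the cycle of $I$ is the cycle of $J$ plus $k$ points of the line $z=0$. We count the parameters of such pairs, one point of the support at a time.

- A point off the line, of multiplicity $a$, contributes $2+2(a-1)=2a$.
- A point on the line, of multiplicity $0$ in $J$ and $b$ in $I$, contributes $1+(b-1)=b$.
- A point on the line, of multiplicity $a\ge1$ in $J$ and $a+b$ in $I$, contributes $1+(a-1)+(a+b-1)=2a+b-1$.

So these pairs form a set of dimension at most $d$, and those for which $J$ meets the line form a set of smaller dimension. Since $\mathcal K_\bullet$ has length $d$, the acyclicity lemma [18] shows that it is a resolution of its zeroth homology $\mathcal K$. The projective dimension of $\mathcal K$ is then at most $d$ and its codimension is at least $d$. Hence $\mathcal K$ is Cohen–Macaulay of pure codimension $d$.

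Condition 3.2 is closed, so it is enough to check it at points of the support where $J$ misses the line. There $I=I_1\cap I_2$, where $I_2$ has colength $k$ and is supported on the line, and $I_1$ is supported off it. By (H4), the fibre of $\mathcal K$ at $(J,I)$ is
$$
\bigl(\mathcal P(J)^*\otimes_{\mathbf B_m}\mathcal P(I_1)\bigr)\ \otimes\ \bigl(\mathcal P(I_2)/(z')\bigr)^{\rm alt}.
$$

If the first factor is nonzero, there is a nonzero $\mathbf B_m$-linear map $\mathcal P(I_1)\to\mathcal P(J)$. It sends $1$ to a nonzero invariant, which is a scalar. The two fibres have the same dimension, so they are the same quotient ring, and $I_1=J$ by (H2).

By (H2) again, every nonzero $S_k$-stable ideal of $\mathcal P(I_2)$ contains the sign component. So if the second factor is nonzero, then $z'=0$ in $\mathcal P(I_2)$, that is, $z\in I_2$. These two conclusions give 3.2. **Q.E.D.**

**Proposition 3.2**

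*We have $H^i_{L_\nu\times L_\mu}(\mathcal K)=0$ for $i\neq n$.*

**Proof**

Write $L=L_\nu\times L_\mu$ and $L^+=L_\nu^+\times L_\mu^+$. We first show that
$$
\dim\,(L\cap\operatorname{supp}\mathcal K)\le m,\qquad\dim\,(L^+\cap\operatorname{supp}\mathcal K)\le n.\tag{3.3}
$$

Fix nilpotent $\mathbb C[y]$-modules $M$ and $M'$ of types $\mu$ and $\nu$. A pair in $L$ satisfying 3.2 arises from a surjection $\alpha:M\to M'$, a homomorphism $\beta:M'\to M$, and a vector of $M$ that is cyclic for $y$ and $z=\beta\alpha$. The group $\operatorname{Aut}M\times\operatorname{Aut}M'$ acts freely on these data without changing the pair. So the pairs form a set of dimension at most
$$
2\sum_i\mu_i'\nu_i'+n-\sum_i\mu_i'^2-\sum_i\nu_i'^2=n-\sum_i(\mu_i'-\nu_i')^2\le n-k=m.
$$

Next fix a nilpotent $\mathbb C[z]$-module $M$ of type $\mu'$. A pair in $L^+$ satisfying 3.2 arises from a subspace $M_0=J/I$ of $\ker z$, an endomorphism $y$ of $M$ preserving $M_0$, and a cyclic vector. The group $\operatorname{Aut}M$ acts on $\ker z$ through a parabolic subgroup, so there are finitely many choices of $M_0$ up to isomorphism. For each of them, $y$ ranges over a vector space of the same dimension as $\operatorname{Aut}(M,M_0)$. This group acts freely on the data, which leaves at most $n$ parameters. This proves 3.3.

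The depth of a Cohen–Macaulay sheaf along a closed set is the codimension, in its support, of the intersection with that set. So the first inequality in 3.3 gives $H^i_L(\mathcal K)=0$ for $i<d-m=n$.

The sheaf $\mathcal K'=\mathcal Ext^d(\mathcal K,\mathcal O)$ is Cohen–Macaulay with the same support. So the second inequality gives $H^i_{L^+}(\mathcal K')=0$ for $i<m$.

Let $\mathbf N$ and $\mathbf N^+$ now denote the tensor products of the modules 1.2 for $\nu$ and $\mu$. On the affine set $U_\nu\times U_\mu$ we have
$$
H^i_L(\mathcal K)=H_{d-i}(\mathcal K_\bullet\otimes\mathbf N).
$$
The dual complex $\mathcal K_\bullet^*$, read backwards, resolves $\mathcal K'$. Hence 1.3 gives, up to a shift of weights,
$$
H^i_L(\mathcal K)^\vee\cong H^{d-i}_{L^+}(\mathcal K').
$$
This vanishes for $i>d-m=n$. **Q.E.D.**

**Proof of Theorem I.4**

Put $\mathcal M=\mathcal P_m\otimes\mathcal K\otimes\mathcal P_n^*$. Trivializing the two bundles as in 1.5, we see from Proposition 3.2 that the local cohomology of $\mathcal M$ along $L_\nu\times L_\mu$ lies in degree $n$. There it equals
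$$
\mathbf D_{\nu,\mu}\cong\mathbf M_\nu\otimes\mathbf M_\mu^*\otimes H^n_{L_\nu\times L_\mu}(\mathcal K),\tag{3.4}
$$
with the symmetric groups acting trivially on the last factor.

As in Proposition 1.2, the same concentration holds on every locally closed product of unions of cells. The long exact sequences relating such sets are therefore short exact. Write
$$
\mathbf D_{\Theta,\Omega}=H^n_{Z_\Theta\times Z_\Omega}(\mathcal M),
$$
and use a star for the set of all partitions. We identify these modules by projecting to each factor.

Projection to $\mathrm{Hilb}_n$ takes $\mathcal M$ to $\operatorname{Kos}(z';\mathcal E_n)^{\rm alt}$, by 3.1 and (H3). On the support of $\mathcal M$, if $y$ is nilpotent modulo $I$ then it is nilpotent modulo $J$. It follows that
$$
\operatorname{Kos}(z';\mathbf E_\Omega)^{\rm alt}\ \text{ is a resolution of }\ \mathbf D_{*,\Omega}.\tag{3.5}
$$
By 1.8 and Proposition 2.1 this gives $\mathbf D_{*,*}^\vee=\mathbf V$ and $\mathbf D_{*,\Omega}^\vee=\mathbf V\cap\mathbf R_\Omega$.

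For the other projection, let $\tau$ run over representatives of the cosets $(S_m\times S_k)\backslash S_n$. As a left $\mathbf B_m$-module,
$$
(\mathbf B_n/z'\mathbf B_n)^{\rm alt}=\mathbf B_m\otimes\mathbf W,\qquad\mathbf W=\bigoplus_\tau\bigl(\mathbb C[y']\rtimes S_k\bigr)^{\rm alt}\,\tau.
$$
So projection to $\mathrm{Hilb}_m$ takes $\mathcal M$ to $\mathcal E_m\otimes\mathbf W$. Over $Z_\Theta$, the condition $I\in Z$ is the vanishing of the symmetric polynomials in $y'$ without constant term. Therefore
$$
\mathbf D_{\Theta,*}=\mathbf E_\Theta\otimes H^k_{(y')}(\mathbf W).
$$
The pairing 1.7 is the product of the corresponding pairings in the first $m$ and the last $k$ variables. Proposition 2.1 for $m$ now gives $\mathbf D^\vee_{\Theta,*}=\mathbf R_\Theta\,e^+\mathbb C[y']\,\mathbb C[S_n]$.

By the short exact sequences, the kernel of $\mathbf D_{*,*}\to\mathbf D_{*,\Omega}$ maps onto the kernel of $\mathbf D_{\Theta,*}\to\mathbf D_{\Theta,\Omega}$. So the kernel of $\mathbf D_{*,*}\to\mathbf D_{\Theta,\Omega}$ is the sum of the kernels of the maps to $\mathbf D_{\Theta,*}$ and $\mathbf D_{*,\Omega}$. Dually,
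$$
\mathbf D_{\Theta,\Omega}^\vee=\mathbf V_{\Theta,\Omega}.
$$
The same sequences show that the elements of $\mathbf D_{\ge\nu,\ge\mu}$ that vanish in both $\mathbf D_{>\nu,\ge\mu}$ and $\mathbf D_{\ge\nu,>\mu}$ form $\mathbf D_{\nu,\mu}$. Hence $\mathbf G_{\mu/\nu}=\mathbf D_{\nu,\mu}^\vee$, with the usual twist. By 3.4, (H1) and (H2),
$$
\mathcal F\mathrm{ch}\ \mathbf G_{\mu/\nu}=\gamma_{\mu\nu}\,H_\nu[X]\,H_\mu[Y]\tag{3.6}
$$
for some series $\gamma_{\mu\nu}\in\mathbb Z[[q,t]][q^{-1},t^{-1}]$.

It remains to find these scalars. For fixed $\mu$, the sum of 3.6 over $\nu$ is the characteristic of $\mathbf D_{*,\ge\mu}^\vee/\mathbf D_{*,>\mu}^\vee$. By 3.5 this is the Euler characteristic of the $S_k$-invariant part of
$$
\mathbf G_\mu\otimes\textstyle\bigwedge^\bullet(dx_{m+1},\dots,dx_n),
$$
where each $dx_i$ has weight $t$. Tensoring with the alternating sum of these exterior powers multiplies the alphabet of $S_k$ by $1-t$. Taking invariants specializes that alphabet to one letter. So by Theorem I.1,
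$$
\sum_\nu\gamma_{\mu\nu}\,H_\nu[X]=\frac1{h_\mu h'_\mu}\ H_\mu\bigl[X+u(1-t)\bigr]\Big|_{u^k}.
$$
By I.1 and I.3 the right side is
$$
\frac1{h'_\mu}\,P_\mu\Bigl[\frac X{1-t}+u\Bigr]\Big|_{u^k}=\sum_{\nu\vdash m}\frac{\psi_{\mu/\nu}}{h_\nu h'_\mu}\,H_\nu[X].
$$
The $H_\nu$ are linearly independent, so $\gamma_{\mu\nu}=\psi_{\mu/\nu}/(h_\nu h'_\mu)$. Substituting this in 3.6 gives I.9. **Q.E.D.**

**Remark 3.1**

For $k=1$, the coefficients $c_{\mu\nu}(q,t)$ in the expansion of $\partial_{p_1}\tilde H_\mu$ studied in [1] satisfy
$$
(1-t)\,t^{\,n(\mu)-n(\nu)}\,c_{\mu\nu}(q,1/t)=\psi_{\mu/\nu}\,h_\mu/h_\nu.
$$
So Theorem I.4 attaches a module to each of them separately.

**Remark 3.2**

Our results stop short of general products $P_\lambda P_\nu$, and they do not settle Stanley's positivity conjecture [19] or its $q,t$-analogue. Both estimates in 3.3 use the condition $zJ\subseteq I$, which is special to the Pieri case.
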